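# Flux-free steady states in multithermostat Brownian systems with Lorentz force

Claude

*Autonomous unpublished manuscript*

## Abstract

A charged Brownian particle whose coordinates are coupled to different thermostats is known to reach a flux-free Gaussian steady state in an isotropic harmonic trap and a uniform magnetic field. We determine all potentials with this property, for any mass, dimension and number of interacting particles. The flux vanishes if and only if the force, multiplied by the inverse kinetic temperature matrix, is a gradient. We then obtain the phase-space distribution in closed form. It is generally non-Gaussian, and it carries a heat current that is independent of the potential. Among rotationally symmetric traps, only the harmonic one is flux-free. For general potentials we bound the flux from above and below. We further prove that, in the planar harmonic trap, every localized, layered or radial inhomogeneity of the field induces a flux for all small masses, and for all masses outside a discrete set.

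## 1. Introduction

A magnetic field does no work on a charged particle, but it moves kinetic energy from one velocity component to another. At a single temperature this exchange leaves the Boltzmann distribution intact, although it changes the overdamped dynamics [1]. If the components are coupled to different thermostats, the exchange carries heat and the field shapes the steady state.

Abdoli et al. [2] analysed this situation for an overdamped particle in the plane. In an isotropic harmonic trap and a uniform field they found a tilted Gaussian density with no probability flux. Their simulations showed that a flux appears when the field changes sign across a line. The flux-free state contrasts with the field-free Brownian gyrator, which circulates in a misaligned trap [3, 4].

Subsequent work with a magnetic field has concentrated on linear forces. Reference [5] treats anisotropic harmonic traps, finds the field at which the gyration stalls, and computes the heat loss at finite mass. Active noise [6] and harmonic dimers [7] have also been studied. Without a field, fluxes have been found in quartic [8] and ring-shaped [9] traps. The closest general result is that of Chor, Godec and Raz [10], also without a field. They express the entropy production as the power of a curl force, and show that the curl vanishes exactly when the temperature matrix commutes with the Hessian of the potential. This is in line with the positivity of entropy production in heat conduction networks [11, 12].

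With a Lorentz force, the entropy production no longer tells us whether there is a flux, since it is positive even in the flux-free state. At finite mass there is also no closed equation for the positional density from which the flux could be read off.

In this paper, we use a different non-negative functional, which disregards the heat carried by the Lorentz force and is determined exactly by the flux. It gives a necessary and sufficient condition for a flux-free state in a uniform field, together with the state itself. The flux-free states of Refs. [2, 5] and the commutator condition of Ref. [10] are special cases. We also bound the flux when the condition fails. Finally, we prove that three classes of inhomogeneous fields induce a flux. One class contains the field simulated in Ref. [2].

Section 2 introduces the model, and section 3 relates the velocity distribution to the flux. Section 4 treats the steady state in uniform and inhomogeneous fields. Section 5 concludes. The longer derivations are in the appendices.

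## 2. Model

We consider $n$ coordinates $r$, with velocities $v=\dot r$, that obey

$$
m\dot v=-\Gamma v-\nabla U(r)+\xi(t),\qquad \Gamma=\gamma(\mathbf 1-K). \tag{1}
$$

The Gaussian noise has zero mean and correlation $\langle\xi(t)\xi^\top(t')\rangle=2\gamma T\delta(t-t')$. The temperature matrix $T$ is symmetric and positive definite, and $k_B=1$. The antisymmetric matrix $K$ represents the Lorentz force. It is constant except in section 4.3. For one particle of charge $q$ in a plane perpendicular to the field $B$,

$$
T=\begin{pmatrix}T_x&0\\0&T_y\end{pmatrix},\qquad
K=\kappa\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad \kappa=\frac{qB}{\gamma}. \tag{2}
$$

For several particles, $T$ and $K$ are block diagonal and $U$ includes the interactions. The potential is smooth on a connected open set $\Omega\subseteq\mathbb R^n$. It tends to $+\infty$ at the boundary of $\Omega$, if there is one, so that Coulomb repulsion is allowed.

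The generator of the dynamics is

$$
L=v\cdot\nabla-\frac1m(\Gamma v+\nabla U)\cdot\nabla_v+\frac{\gamma}{m^2}\nabla_v\cdot T\nabla_v . \tag{3}
$$

By a *steady state* we mean a probability distribution $f(r,v)$ that solves $L^*f=0$ and has $\langle|v|^2+|\nabla U|^2\rangle<\infty$. For constant $K$, the density $f$ is smooth by Hörmander's theorem [13]. The positional density and the flux are

$$
P(r)=\int f\,dv,\qquad J(r)=\int vf\,dv .
$$

The state is *flux-free* if $J\equiv0$.

Steady states exist for ordinary traps on $\mathbb R^n$. Suppose that $U\ge0$, that $r\cdot\nabla U\ge c(U+|r|^2)-C$ with $c>0$, and that $|\nabla U|$ is bounded by a power of $1+U$. For small $a>0$ put

$$
V=\tfrac m2|v|^2+U+a\left(m\,r\cdot v+\tfrac\gamma2|r|^2\right). \tag{4}
$$

Then

$$
LV=-\gamma|v|^2+\frac{\gamma}{m}\operatorname{tr}T+a\left(m|v|^2+\gamma\, r\cdot Kv-r\cdot\nabla U\right)\le-c'V+C',
$$

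and $|\nabla_vV|^2\le C'V$. The standard Lyapunov argument [14] gives a steady state with all moments finite. These inequalities also hold for bounded, position-dependent $K$.

## 3. Velocity distribution

Without a potential, the velocity relaxes to the Gaussian

$$
M(v)\propto e^{-\frac m2v\cdot\Theta^{-1}v},\qquad \Gamma\Theta+\Theta\Gamma^\top=2\gamma T . \tag{5}
$$

We call $\Theta$ the kinetic temperature matrix. It is positive definite and independent of $m$. It is a multiple of the identity only if $T$ is. In the planar case (2) it is [2]

$$
\Theta=\bar T\,\mathbf 1+\frac{\Delta}{1+\kappa^2}\begin{pmatrix}1&-\kappa\\-\kappa&-1\end{pmatrix},
\qquad \bar T=\frac{T_x+T_y}{2},\quad\Delta=\frac{T_x-T_y}{2}. \tag{6}
$$

Its eigenvalues are $\theta_\pm=\bar T\pm\Delta/\sqrt{1+\kappa^2}$. Its eigenaxes are rotated from the $x$ and $y$ axes by the angle $\varphi=-\frac12\arctan\kappa$.

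In a potential, the velocity at a given position is generally not distributed according to $M$. We measure the deviation by the relative Fisher information

$$
\mathcal I=\frac{\gamma}{m^2}\langle s\cdot Ts\rangle\ge0,\qquad s=\nabla_v\ln\frac fM . \tag{7}
$$

In Appendix A we show that every steady state satisfies

$$
\mathcal I=-\int J\cdot\Theta^{-1}\nabla U\,dr . \tag{8}
$$

For $K=0$ we have $\Theta=T$. In that case $\mathcal I$ is the entropy production and equation (8) is the known entropy balance [10–12]. For $K\ne0$ we compare $f$ with the nonequilibrium distribution $M$, following the idea of Hatano and Sasa [15] of subtracting the dissipation that maintains a reference steady state. Equation (8) shows that a single weighted integral of the flux controls the velocity distribution at all positions.

## 4. Nonequilibrium steady state

### 4.1. Uniform magnetic field

**Result 1.** *For any mass $m>0$ and any steady state in a uniform field, the following statements are equivalent:*

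1. *$J\equiv0$.*
2. *$\int J\cdot\Theta^{-1}\nabla U\,dr=0$.*
3. *Position and velocity are independent.*
4. *$\Theta^{-1}\nabla U=\nabla\Phi$ for some function $\Phi$ on $\Omega$.*

*If they hold, the steady state is unique and equals*

$$
f(r,v)=\frac1Z\exp\left[-\Phi(r)-\frac m2\,v\cdot\Theta^{-1}v\right]. \tag{9}
$$

*Conversely, if statement 4 holds and $e^{-\Phi}$ is integrable, then (9) solves the stationary equation for every mass.*

Statement 1 clearly implies statement 2. If statement 2 holds, equation (8) gives $s=0$ wherever $f>0$. At the zeros of the smooth non-negative function $f$ its gradient vanishes. Hence $\nabla_v(f/M)=0$ everywhere, that is, $f=P(r)M(v)$. This gives statements 1 and 3.

By equation (5), the friction, Lorentz and noise terms of $L^*$ together annihilate $M$. What remains is

$$
L^*(PM)=-M\,v\cdot\left(\nabla P+P\,\Theta^{-1}\nabla U\right). \tag{10}
$$

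Stationarity therefore requires $\nabla P=-P\,\Theta^{-1}\nabla U$. Along any path in $\Omega$ this is a linear differential equation, so $P$ has no zeros. Statement 4 and equation (9) follow with $\Phi=-\ln P$. Equation (10) also proves the converse.

For the remaining implications we use $\langle v\cdot\nabla\Phi\rangle=0$, which holds whenever $\langle|\nabla\Phi|^2\rangle<\infty$ (Appendix A). It shows directly that statement 4 implies statement 2. For linear $\Phi$ it gives $\langle v\rangle=0$, so that statement 3 implies $J=P\langle v\rangle=0$. Since statement 4 does not refer to the state, it forces every steady state to equal (9). This completes the proof.

Statement 4 implies

$$
[\Theta,\nabla\nabla U(r)]=0\quad\text{for all } r, \tag{11}
$$

and for $\Omega=\mathbb R^n$ the two are equivalent. Equation (11) then says that $U$ is a sum of functions, each depending only on the component of $r$ in one eigenspace of $\Theta$. The criterion does not contain the mass. Thus inertia can neither create a flux in a flux-free trap nor cancel an existing one.

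For a particle in the plane with $T_x\ne T_y$, equation (11) reads

$$
2\,\partial_x\partial_yU+\kappa\left(\partial_x^2U-\partial_y^2U\right)=0 . \tag{12}
$$

Its solutions are $U=U_+(r_+)+U_-(r_-)$, with arbitrary functions $U_\pm$ of the rotated coordinates

$$
r_+=x\cos\varphi+y\sin\varphi,\qquad r_-=-x\sin\varphi+y\cos\varphi .
$$

The complete list of flux-free states in the plane is therefore

$$
f\propto\exp\left[-\frac{\frac m2v_+^2+U_+(r_+)}{\theta_+}-\frac{\frac m2v_-^2+U_-(r_-)}{\theta_-}\right]. \tag{13}
$$

The choice $U_\pm=\varepsilon r_\pm^2/2$ gives the Gaussian of Ref. [2]. For $U=k(x^2+\alpha y^2+2uxy)/2$, equation (12) gives the stall condition $2u+\kappa(1-\alpha)=0$ of Ref. [5]. The family (13) also includes quartic traps and multiple wells.

Although the distribution (13) factorizes, the two modes remain dynamically coupled. Heat passes from the $x$ bath to the $y$ bath at the rate

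$$
\dot Q=\frac{\gamma}{m}\left(T_x-\Theta_{xx}\right)=\frac{\gamma\,\kappa^2\,(T_x-T_y)}{2m(1+\kappa^2)} . \tag{14}
$$

This rate is the same for all flux-free potentials.

Result 1 has three further consequences.

*Rotationally symmetric traps.* For $U=U(\rho)$ with $\rho=|r|$, the Hessian is $(U'/\rho)\mathbf 1+(U''-U'/\rho)\hat r\hat r^\top$. If $T$ is anisotropic, some directions $\hat r$ are not eigenvectors of $\Theta$. Equation (11) then forces $U''=U'/\rho$ for all $\rho$. The harmonic trap is thus the only flux-free one, and any anharmonicity produces a flux at every mass and every field.

*Stalling by the field.* Suppose that a planar potential is separable along orthogonal axes tilted by $\varphi_0$, with $|\varphi_0|<\pi/4$. Then the field $\kappa=-\tan2\varphi_0$ removes the flux at all points at once. If equation (12) holds for two values of $\kappa$, then $\partial_x\partial_yU=0$ and $\partial_x^2U=\partial_y^2U$. Hence only the isotropic harmonic trap is flux-free at more than one field.

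*Interacting particles.* Consider particles in two or more dimensions, with external potentials and central pair potentials. Let the potential between particles $a$ and $b$ be anharmonic. The $ab$ block of equation (11) gives $\Theta_aH=H\Theta_b$ for every Hessian $H$ of this pair potential. Subtracting Hessians at equal distance and different directions extends this relation to all traceless symmetric $H$. Transposition gives $H\Theta_a=\Theta_bH$.

It follows that $\Theta_a$ commutes with all products $HH'$, and hence with the commutators $[H,H']$, which generate the rotations. So $\Theta_a=\Theta_b$ is a multiple of the identity. The flux in the many-particle configuration space is therefore nonzero unless both particles have the same isotropic temperature.

### 4.2. Magnitude of the flux

We now estimate the flux when the criterion fails. Let $u=J/P$ be the local mean velocity, and define

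$$
\|u\|^2=\left\langle\left|T^{1/2}\Theta^{-1}u\right|^2\right\rangle,\qquad
\delta^2=\inf_\Phi\left\langle\left|T^{-1/2}(\nabla U-\Theta\nabla\Phi)\right|^2\right\rangle . \tag{15}
$$

The infimum runs over smooth $\Phi$, so that $\delta$ is the distance of the force from the flux-free form.

A second measure is built from the commutator (11). For a smooth, compactly supported, antisymmetric matrix field $A(r)$, put $w_i=\sum_j[\partial_j-(\Theta^{-1}\nabla U)_j]A_{ij}$. With $A:B=\sum_{ij}A_{ij}B_{ij}$, define

$$
\omega=\sup_A\frac{\left|\left\langle A:[\nabla\nabla U,\Theta^{-1}]\right\rangle\right|}
{2\left\langle\left|T^{-1/2}\left(\Theta\Gamma^\top\Theta^{-1}w-m\,(v\cdot\nabla)w\right)\right|^2\right\rangle^{1/2}} . \tag{16}
$$

This is positive whenever the commutator is nonzero on a set of positive probability.

**Result 2.** *Every steady state in a uniform field satisfies*

$$
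\gamma\max\left\{\omega^2,\|u\|^2\right\}\le\mathcal I\le\delta\,\|u\| . \tag{17}
$$

*In particular, $\gamma\omega^2/\delta\le\|u\|\le\delta/\gamma$ if $\delta>0$.*

The derivation is given in Appendix B. The lower bound makes Result 1 quantitative: a small flux requires a small commutator. The upper bound becomes an equality in the overdamped limit of the field-free harmonic gyrator, where $\gamma u=-\nabla U-T\nabla\ln P$. Its constant therefore cannot be lowered.

In the plane, the choice $\Phi=U/\bar T$ gives

$$
\|u\|\le\frac{|T_x-T_y|}{T_x+T_y}\,
\frac{\langle|\nabla U|^2\rangle^{1/2}}{\gamma\sqrt{(1+\kappa^2)\min(T_x,T_y)}} . \tag{18}
$$

Relative to the typical force, the flux thus decays at least as fast as $1/|\kappa|$, for every potential and mass.

### 4.3. Spatially inhomogeneous magnetic field

We return to one particle in the planar trap $U=\varepsilon|r|^2/2$, with $T_x\ne T_y$, and let $\kappa$ depend on position. We assume that $\kappa$ is bounded, and continuous except across finitely many straight lines. Its values on these lines play no role. The steady state is unique for every mass (Appendix D).

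**Result 3.** *Suppose that $\kappa$ is not constant and belongs to one of the following classes:*

- *(a) localized: $\kappa$ is constant outside a bounded region;*
- *(b) layered: $\kappa$ depends on a single Cartesian coordinate, taken along any direction;*
- *(c) radial: $\kappa$ is continuously differentiable and depends only on $|r|$.*

*Then the flux is nonzero for all sufficiently small masses. Moreover, every bounded range of masses contains at most finitely many flux-free values.*

The proof has two steps. In Appendix C we show that a sequence of flux-free states with $m\to0$ would produce a probability distribution $P$ that obeys

$$
\nabla\cdot\left[\Theta(\kappa(r))\,P\right]+\varepsilon rP=0 , \tag{19}
$$

and that in each class this equation forces $\kappa$ to be constant. In Appendix D we show that the flux is analytic in the mass. Flux-free masses with a positive accumulation point would therefore make all masses flux-free, contradicting the first step.

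For class (a) the obstruction takes a simple form. Let $\kappa_0$ be the outer field, $\Theta_0=\Theta(\kappa_0)$ and $\Phi_0=\varepsilon\,r\cdot\Theta_0^{-1}r/2$. Equation (19) implies

$$
\int\frac{(\kappa-\kappa_0)^2}{1+\kappa^2}\,\nabla^2e^{\Phi_0}\,dP=0 . \tag{20}
$$

The integrand is non-negative, so the effects of different parts of an inhomogeneity cannot cancel.

Class (b) includes the sign-changing field of Ref. [2], for which Result 3 proves the numerically observed flux. One statement made there about this field needs correction. For any profile $\kappa(x)$, equation (1) gives

$$
\frac{d}{dt}\left[mv_y+\gamma y+\gamma\int_0^x\kappa(x')\,dx'\right]=-\varepsilon y+\xi_y . \tag{21}
$$

Averaging in the steady state yields $\langle y\rangle=0$ for every mass. The field can skew the density along $y$, but it cannot produce the displacement of the mean inferred in Ref. [2].

## 5. Concluding remarks

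In a uniform magnetic field, the absence of a probability flux is a strong constraint on a multithermostat system. It forces position and velocity to be independent and fixes their joint distribution. This happens exactly when the potential is separable with respect to the kinetic temperature matrix. The known Gaussian states belong to a family with arbitrary one-dimensional potentials, which is exact for every mass. The field selects the axes of separation while maintaining a heat current between the baths.

For inhomogeneous fields our results are less complete. We have not excluded isolated flux-free masses, and Result 3 covers three classes of fields in the harmonic trap. Whether some other smooth, non-uniform field admits a solution of equation (19) remains open.

## Appendix A. Derivation of the flux identity

Let $\chi$ be smooth and non-increasing, with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. The function

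$$
\chi_R=\chi(|r|/R)\,\chi(U/R)\,\chi(|v|/R)
$$

has compact support in $\Omega\times\mathbb R^n$. For $R\ge1$ it satisfies $|L\chi_R|\le C(1+|v|)(1+|\nabla U|)/R$. Hence $\langle|L\chi_R|\rangle\to0$ as $R\to\infty$.

Let $\Phi(r)$ be smooth with $\langle|\nabla\Phi|^2\rangle<\infty$, and let $h$ be smooth and bounded with $|h'|\le1$. From $\langle L[\chi_Rh(\Phi)]\rangle=0$ we obtain $\langle h'(\Phi)\,v\cdot\nabla\Phi\rangle=0$ as $R\to\infty$. Letting $h'\to1$ pointwise gives

$$
\langle v\cdot\nabla\Phi\rangle=0 . \tag{A.1}
$$

Next we calculate the Fisher information of $f$. Take a smooth function $0\le\eta\le1$ with compact support in $(0,\infty)$. Define $\beta$ by $\beta''(t)=\eta(t)/t$ and $\beta(0)=\beta'(0)=0$. Then $0\le\beta(t)\le C_\eta t$ and $t\beta'-\beta=\int_0^t\eta$. Since $L^*f=0$ and $\operatorname{tr}\Gamma=n\gamma$, the chain rule gives

$$
L^*\beta(f)=\frac{\gamma}{m^2}\beta''(f)\,\nabla_vf\cdot T\nabla_vf-\frac{n\gamma}{m}\left[f\beta'(f)-\beta(f)\right].
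$$

We multiply by $\chi_R$ and integrate. The left-hand side is bounded by $C_\eta\langle|L\chi_R|\rangle$, which tends to zero. Taking first $R\to\infty$ and then $\eta\uparrow1$, we find by monotone convergence

$$
\langle\nabla_v\ln f\cdot T\nabla_v\ln f\rangle=nm . \tag{A.2}
$$

In particular, $s=\nabla_v\ln f+m\Theta^{-1}v$ is square integrable.

Put $W=\Theta^{-1}T\Theta^{-1}$. Equation (5) implies

$$
\operatorname{tr}(T\Theta^{-1})=n,\qquad v\cdot\Theta^{-1}\Gamma v=\gamma\,v\cdot Wv .
$$

Expanding the square in equation (7) and integrating the cross term by parts gives

$$
\mathcal I=\frac{\gamma}{m^2}\left[nm-2nm+m^2\langle v\cdot Wv\rangle\right]=\gamma\langle v\cdot Wv\rangle-\frac{n\gamma}{m}. \tag{A.3}
$$

On the other hand, $G=\frac m2v\cdot\Theta^{-1}v$ satisfies

$$
LG=-\gamma\,v\cdot Wv+\frac{n\gamma}{m}-v\cdot\Theta^{-1}\nabla U . \tag{A.4}
$$

Its average vanishes. To justify this, apply stationarity to $\chi_R\,\chi(|v|/R')\,G$, and let first $R\to\infty$ and then $R'\to\infty$. In the second limit all terms are dominated by $C(1+|v|^2+|\nabla U|^2)$. Combining equations (A.3) and (A.4) gives equation (8).

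## Appendix B. Derivation of the bounds on the flux

Integration by parts gives, for the vector fields $h(r,v)$ used below,

$$
\langle s\cdot h\rangle=m\langle v\cdot\Theta^{-1}h\rangle-\langle\nabla_v\cdot h\rangle . \tag{B.1}
$$

Choosing $h$ independent of $v$ shows that the mean of $s$ at fixed $r$ is $m\Theta^{-1}u$. Jensen's inequality then gives $\mathcal I\ge\gamma\|u\|^2$.

By equations (8) and (A.1),

$$
\mathcal I=-\langle u\cdot\Theta^{-1}(\nabla U-\Theta\nabla\Phi)\rangle
$$

for every $\Phi$ with square-integrable gradient. The Cauchy–Schwarz inequality gives $\mathcal I\le\delta\|u\|$.

For the remaining bound, write $b=\Theta^{-1}\nabla U$ and let $w(r)$ be smooth with compact support. Stationarity of $m\,v\cdot\Theta^{-1}w$ reads

$$
m\langle v\cdot\Theta^{-1}(v\cdot\nabla)w\rangle-\langle w\cdot\Theta^{-1}\Gamma v\rangle-\langle w\cdot b\rangle=0 .
$$

We apply equation (B.1) to the first two terms and obtain

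$$
\langle\nabla\cdot w-w\cdot b\rangle=\frac1m\left\langle s\cdot\left[\Theta\Gamma^\top\Theta^{-1}w-m(v\cdot\nabla)w\right]\right\rangle . \tag{B.2}
$$

For $w_i=\sum_j(\partial_j-b_j)A_{ij}$, the antisymmetry of $A$ gives

$$
\nabla\cdot w-w\cdot b=\sum_{ij}(\partial_i-b_i)(\partial_j-b_j)A_{ij}
=-\sum_{ij}A_{ij}\partial_ib_j=-\tfrac12A:[\nabla\nabla U,\Theta^{-1}] .
$$

Since $\langle s\cdot Ts\rangle=m^2\mathcal I/\gamma$, the Cauchy–Schwarz inequality applied to equation (B.2) yields $\omega^2\le\mathcal I/\gamma$.

## Appendix C. Derivation of the small-mass obstruction

The appearance of a local Lyapunov equation as $m\to0$ is familiar from the Smoluchowski–Kramers limit [16]. We give a direct argument for flux-free steady states that also allows jumps in the field.

Suppose that $J=0$ along a sequence $m\to0$. Put $\tilde v=\sqrt m\,v$ and $E=(|\tilde v|^2+\varepsilon|r|^2)/2$. Stationarity of $E$, $m\,r\cdot v$ and $E^2$ gives

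$$
\langle|\tilde v|^2\rangle=\varepsilon\langle|r|^2\rangle=2\bar T,\qquad
\langle E|\tilde v|^2\rangle=2\bar T\langle E\rangle+\langle\tilde v\cdot T\tilde v\rangle .
$$

Thus $\langle|r|^2\rangle$ and $\langle|\tilde v|^4\rangle$ are bounded uniformly in $m$. Along a subsequence, the law of $(r,\tilde v)$ converges weakly. We denote the positional marginal of the limit by $P$.

Let $\psi(r)$ and $g(r)$ be smooth and bounded, with bounded derivatives. Stationarity of $m\,v\cdot\psi$ and $m^2g\,vv^\top$, together with $J=0$, gives

$$
\langle\tilde v\tilde v^\top:\nabla\psi\rangle=\varepsilon\langle r\cdot\psi\rangle, \tag{C.1}
$$

$$
\left\langle g\left(\Gamma\tilde v\tilde v^\top+\tilde v\tilde v^\top\Gamma^\top-2\gamma T\right)\right\rangle
=\sqrt m\,\left\langle(\tilde v\cdot\nabla g)\,\tilde v\tilde v^\top\right\rangle\to0 . \tag{C.2}
$$

We first show that $P$ gives no weight to any straight line. Let $e$ be the unit normal of the line. Choose $0\le g\le1$ as a function of $e\cdot r$ that equals one on the line and is supported in a strip of width $\ell$. With $\psi=e\int_{-\infty}^{e\cdot r}g$, equation (C.1) gives $\langle g\,(e\cdot\tilde v)^2\rangle\le C\ell$. The $ee$ component of equation (C.2) and the Cauchy–Schwarz inequality then give

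$$
\limsup_{m\to0}\,\langle g\rangle\le C(\ell+\sqrt\ell).
$$

Letting $\ell\to0$ proves the claim.

Hence $\kappa$ is continuous $P$-almost everywhere, and we may pass to the limit in equation (C.2). In the limit, the mean of $\tilde v\tilde v^\top$ at fixed $r$ solves the Lyapunov equation (5) with the local field, and so equals $\Theta(\kappa(r))$. Equation (C.1) becomes equation (19), in the sense of distributions. It remains to show that $\kappa$ is constant in each class.

**Localized fields.** Equation (6) can be written as

$$
\Theta(\kappa)=\text{const}+\frac\Delta2S(\kappa),\qquad
S(\kappa)=\frac1{1+\kappa^2}\begin{pmatrix}1-\kappa^2&-2\kappa\\-2\kappa&\kappa^2-1\end{pmatrix}.
$$

The matrix $S$ is a reflection. With $S_0=S(\kappa_0)$, the product $SS_0$ is a rotation, whose symmetric part is

$$
\left[1-\frac{2(\kappa-\kappa_0)^2}{(1+\kappa^2)(1+\kappa_0^2)}\right]\mathbf 1 . \tag{C.3}
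$$

Outside a large disc, equation (19) gives $P=ce^{-\Phi_0}$ for a constant $c$. Therefore both $\nu=P-ce^{-\Phi_0}$ and $(\Theta-\Theta_0)P$ have compact support. For every smooth $\psi$, however fast it grows, equation (19) then gives

$$
\int(\Theta_0:\nabla\psi-\varepsilon r\cdot\psi)\,d\nu+\int(\Theta-\Theta_0):\nabla\psi\,dP=0 . \tag{C.4}
$$

We choose $\psi=S_0\nabla e^{\Phi_0}$. Because $\Theta_0\nabla\Phi_0=\varepsilon r$ and $\operatorname{tr}S_0=0$, the first integrand is

$$
e^{\Phi_0}\left[\varepsilon\operatorname{tr}S_0+\nabla\Phi_0\cdot\Theta_0S_0\nabla\Phi_0-\varepsilon r\cdot S_0\nabla\Phi_0\right]=0 .
$$

The second integrand is $\frac\Delta2\operatorname{tr}[(SS_0-\mathbf 1)\nabla\nabla e^{\Phi_0}]$. With equation (C.3), this proves equation (20).

Since $\nabla^2e^{\Phi_0}>0$, we have $\kappa=\kappa_0$ almost everywhere with respect to $P$. Equation (19) now gives $P\propto e^{-\Phi_0}$ on the whole plane. So $\kappa=\kappa_0$ everywhere off the lines of discontinuity.

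**Layered fields.** Use orthogonal coordinates $(r_1,r_2)$ in which $\kappa=\kappa(r_1)$, and let $\alpha$ be the angle between the $r_1$ and $x$ axes. Put $p_j(r_1)=\int r_2^jP\,dr_2$ for $j=0,1,2$. The moments of the two components of equation (19) are

$$
(\Theta_{11}p_j)'=j\,\Theta_{12}p_{j-1}-\varepsilon r_1p_j, \tag{C.5}
$$

$$
(\Theta_{12}p_0)'=-\varepsilon p_1,\qquad(\Theta_{12}p_1)'=\Theta_{22}p_0-\varepsilon p_2 . \tag{C.6}
$$

By equation (C.5), each $\Theta_{11}p_j$ has locally bounded variation, and hence, by the same equation, is locally Lipschitz. The equation for $j=0$ is linear and homogeneous, so $p_0>0$.

Write $\mu=p_1/p_0$ and $\sigma=\Theta_{12}/\Theta_{11}$. Equation (C.5) gives $\mu'=\sigma$ and $(p_2/p_0)'=2\sigma\mu$. The conditional variance $\Sigma=p_2/p_0-\mu^2$ is therefore constant. The first equation in (C.6) shows that $\sigma$ has a continuous version. Inserting $p_1=\mu p_0$ into the second gives

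$$
\Theta_{22}-\Theta_{12}^2/\Theta_{11}=\varepsilon\Sigma . \tag{C.7}
$$

By equation (6), this is

$$
\bar T^2(1+\kappa^2)-\Delta^2=\varepsilon\Sigma\left[\bar T(1+\kappa^2)+\Delta(\cos2\alpha-\kappa\sin2\alpha)\right].
$$

This equation has degree at most two in $\kappa$. It could hold identically only if $\varepsilon\Sigma=\bar T$, $\sin2\alpha=0$ and $|\Delta|=\bar T$. The last condition is impossible for positive temperatures. Hence $\kappa$ takes at most two values, and the continuous function $\sigma$ must be constant.

Equation (C.7) and $\operatorname{tr}\Theta=2\bar T$ give $\Theta_{11}(1+\sigma^2)=2\bar T-\varepsilon\Sigma$. So $\Theta$ is constant, and with it $\kappa$.

**Radial fields.** Here equation (19) reads

$$
\nabla P=-P\,\Theta^{-1}(\varepsilon r+\Theta'\hat r),
$$

where the prime denotes the radial derivative. The coefficient is continuous, so repeated Sobolev embedding shows that $P$ is continuously differentiable. As in section 4.1, $P$ is then positive.

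The circulation of $\nabla\ln P$ around each circle centred at the origin vanishes. The term $\varepsilon\Theta^{-1}r$ does not contribute, since $\Theta^{-1}$ is symmetric and constant on the circle. The other term contributes a multiple of the antisymmetric part of $\Theta^{-1}\Theta'$. Hence $[\Theta,\Theta']=0$. As the eigenvalues of $\Theta$ are distinct, the angle $\varphi=-\frac12\arctan\kappa$ has zero derivative, and $\kappa$ is constant.

## Appendix D. Analytic dependence on the mass

We combine Girsanov's formula with standard spectral perturbation theory. Put $\lambda=m^{1/3}$, $t=\lambda^2\tau$ and $\hat v=dr/d\tau$. Equation (1) becomes

$$
d\hat v=-\left(\lambda^{-1}\Gamma(r)\hat v+\lambda\varepsilon r\right)d\tau+(2\gamma T)^{1/2}dW_\tau , \tag{D.1}
$$

where $W_\tau$ is a Wiener process. The mass now enters only the drift. By Girsanov's theorem, the process $z_\tau=(r,\hat v)$ is well defined in law even if $\kappa$ has jumps.

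Fix $\lambda_0>0$, and let $\mathbb E_z$ denote the expectation for this value, starting from $z$. The function (4) is a positive definite quadratic form in $z$. It satisfies $LV\le-cV+C$ and $|\nabla_{\hat v}V|^2\le CV$ for the rescaled generator.

Put $\varrho=e^{-c/2}<1$ and $c_1=c\varrho/4$. For all sufficiently small $a>0$, Itô's formula shows that

$$
\exp\left[ae^{c(\tau-1)/2}V(z_\tau)+ac_1\int_0^\tau V\,d\tau'-C\tau\right]
$$

is a supermartingale on $[0,1]$. Therefore

$$
\mathbb E_z\exp\left[aV(z_1)+ac_1\int_0^1V\,d\tau\right]\le Ce^{a\varrho V(z)} . \tag{D.2}
$$

We fix $a$ so that this also holds with $2a$ in place of $a$. Let $\mathcal B$ be the Banach space of Borel functions with norm $\sup|G|e^{-aV}$.

**Spectral gap.** We use Harris' theorem in the following form [17]. Suppose that a Markov operator $\mathcal S$ satisfies $\mathcal Se^{aV}\le\frac12e^{aV}+C$. Suppose also that, on each sublevel set of $V$, its transition probabilities obey

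$$
Q_z(X^c)+Q_{z'}(X)\ge\alpha_1>0
$$

for all pairs of points $z,z'$ and all Borel sets $X$. Then the invariant distribution is unique, and $\mathcal S^k$ converges exponentially fast, in operator norm on $\mathcal B$, to the map $G\mapsto\langle G\rangle$.

For the time-one operator of equation (D.1), the first condition follows from equation (D.2). The second holds for the transition probabilities $Q^0_z$ at $\kappa=0$, which are Gaussians with a common nondegenerate covariance. By Girsanov's formula, the relative entropy of $Q^0_z$ with respect to $Q_z$ is bounded on compact sets of $z$. Hence $Q^0_z(X)\ln[1/Q_z(X)]\le C$ on such sets, and the second condition carries over to $Q_z$. Thus the steady state is unique, and $1$ is a simple isolated eigenvalue.

**Analyticity.** For complex $\lambda$ near $\lambda_0$ define

$$
\mathcal S_\lambda G(z)=\mathbb E_z\left[G(z_1)\exp\left(\int_0^1h\cdot dW-\frac12\int_0^1h\cdot h\,d\tau\right)\right],
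$$

$$
h=(2\gamma T)^{-1/2}\left[(\lambda_0^{-1}-\lambda^{-1})\Gamma\hat v+(\lambda_0-\lambda)\varepsilon r\right].
$$

For real $\lambda$ this is the time-one operator at mass $\lambda^3$. In a small complex disc around $\lambda_0$ we have $|h|^2\le2ac_1V$.

The modulus of the exponential weight is $Y^{1/2}\exp(\frac12\int_0^1|h|^2d\tau)$. Here $Y$ is the stochastic exponential of $2\int\operatorname{Re}h\cdot dW$, so that $\mathbb E_zY\le1$. The Cauchy–Schwarz inequality and equation (D.2), with $2a$, give

$$
|\mathcal S_\lambda G(z)|\le C\|G\|_{\mathcal B}\,e^{a\varrho V(z)} .
$$

Each value $\mathcal S_\lambda G(z)$ is holomorphic in $\lambda$. By this uniform bound and Cauchy's formula, $\mathcal S_\lambda$ is a holomorphic family of operators on $\mathcal B$.

The spectral projection of a simple isolated eigenvalue of such a family is holomorphic [18]. For real $\lambda$ it is the steady-state average. Since $\lambda_0$ was arbitrary,

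$$
\int J\cdot g\,dr=\lambda^{-2}\langle\hat v\cdot g(r)\rangle
$$

is real analytic on $0<m<\infty$ for every bounded vector field $g$. Together with Appendix C, this proves Result 3.
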